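# Beyond $e^4-e^3$: stability for groups with a character of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with an irreducible character of degree $d$, and write $|G|=d(d+e)$. For $e>1$ the best known bound is $|G|\le e^4-e^3$, which is attained when $e$ is a prime power. For every other $e>1$ we prove $|G|\le (e^2-1)^2/16$, and this is attained infinitely often. We also prove that, outside two explicit families, $|G|<e^{4-\delta}$ for large $e$, where $\delta>0$ is an absolute constant. This determines the exact maximum of $|G|$ for almost all odd $e$.

## 1. Introduction

Throughout, $G$ is a finite group, $\chi\in\operatorname{Irr}(G)$, $d=\chi(1)$ and $|G|=d(d+e)$. Prime powers are greater than $1$.

### Previous results

For $e>1$, Snyder [Sn] proved $|G|\le((2e)!)^2$. Isaacs [I2] improved this to $O(e^6)$, Durfee and Jensen [DJ] to $e^6-e^4$, and Lewis [Le] to $e^4+e^3$. Lewis also proved
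$$|G|\le e^4-e^3 \tag{1}$$
when $G$ has a nontrivial abelian normal subgroup. Hung, Lewis and Schaeffer Fry [HLS] proved (1) for all groups.

Call $\chi$ a *Gagola character* if it vanishes on all but two conjugacy classes. In that case $e$ is $1$ or a prime power [Ga; Sn, Theorem 4.1]. Equality in (1) occurs for every prime power $e$, and only for Gagola characters. Jensen and Lewis [JL] study the extremal groups, and all groups with $2\le e\le11$ are known [Sa]. To my knowledge, for general $e$ that is not a prime power, the best previous bound is the strict form of (1).

### New results

There is a second source of large degrees. For prime powers $q,r$, the group $\mathrm{AGL}_1(q)\times \mathrm{AGL}_1(r)$ has a non-Gagola character with
$$d=(q-1)(r-1),\qquad e=q+r-1. \tag{2}$$

**Theorem A.** *If $e\ge6$ and $\chi$ is not a Gagola character, then*
$$d\le \frac{(e-1)^2}{4},\qquad\text{that is,}\qquad |G|\le\frac{(e^2-1)^2}{16}.$$
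*Equality is attained for a given $e$ if and only if $(e+1)/2$ is a prime power. In particular, the bound holds for all groups whenever $e>1$ is not a prime power.*

The values $e=4^a-1$ with $a\ge2$ give infinitely many cases of equality in which $e$ is not a prime power.

**Theorem B.** *There are absolute constants $\delta>0$ and $e_0$ with the following property. If $e\ge e_0$ and $|G|\ge e^{4-\delta}$, then either $\chi$ is a Gagola character, or (2) holds for some prime powers $q,r$.*

**Theorem C.** *If $G$ has a nonabelian minimal normal subgroup, then $|G|>2d^2$. Hence $d<e$ and $|G|<2e^2$.*

For such groups, [HLS] proves $|G|<e^4-e^3$. Its authors establish Theorem C for simple groups, and remark that they know no counterexample in general.

Let $\mathcal M(e)$ be the largest order of a group with parameter $e>1$. Put
$$\mathcal P(e)=\max\{qr(q-1)(r-1): q,r\text{ prime powers},\ q+r=e+1\},$$
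with $\mathcal P(e)=0$ if there are no such $q,r$.

**Corollary D.**

1. *If $e\ge e_0$ is not a prime power, then $\mathcal P(e)\le \mathcal M(e)\le\max\{\mathcal P(e),e^{4-\delta}\}$.*
2. *$\mathcal M(e)=\mathcal P(e)$ for all odd $e$ outside a set of density zero.*
3. *$\mathcal M(e)\le e^{4-\delta}$ for a set of $e$ of positive lower density.*

We do not compute $\delta$, but necessarily $\delta\le1$. Indeed, for an odd prime $u$, the group $\mathrm{AGL}_1(u)^3$ has $d=(u-1)^3$, $e=3u^2-3u+1$ and $|G|\sim e^3/27$, and it satisfies neither alternative of Theorem B.

The proofs use the classification of finite simple groups.

## 2. Proof of Theorem C

The notation of this section is local to it. Define the *mass* of a set $\mathcal X\subseteq\operatorname{Irr}(X)$ to be $\sum_{\varphi\in\mathcal X}\varphi(1)^2/|X|$. This is a probability measure. If $N\trianglelefteq X$ and $\mathcal O\subseteq \operatorname{Irr}(N)$ is $X$-invariant, then the characters of $X$ lying over $\mathcal O$ have the same total mass as $\mathcal O$. This follows by restricting the regular character.

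**Proposition 2.1.** *If $S$ is nonabelian simple, then every $\operatorname{Aut}(S)$-orbit $\mathcal O$ on $\operatorname{Irr}(S)$ has mass less than $1/2$.*

This implies Theorem C. Let $N=S^n$ be a minimal normal subgroup of $G$. The constituents $\varphi_1\times\dots\times\varphi_n$ of $\chi_N$ all determine the same multiset of $\operatorname{Aut}(S)$-orbits. So once $\varphi_1,\dots,\varphi_{n-1}$ are given, $\varphi_n$ is confined to one orbit. The constituents therefore have total mass less than $1/2$, and so $d^2/|G|<1/2$.

*Proof of Proposition 2.1.* For $|\mathcal O|=1$ this is [HLS, Theorem 1.4]. In particular we may assume $\operatorname{Out}(S)\ne1$.

**Alternating groups.** Let $S=A_n$ with $n\neq6$, and let $|\mathcal O|=2$. Exactly one character $\varphi$ of $S_n$ lies over $\mathcal O$. Let $\pi$ be the natural permutation character, and let $c$ be the number of removable boxes in the diagram of $\varphi$. Since $\pi\ge0$, the branching rule gives
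$$n\varphi(1)^2/n!\le\langle\pi\varphi,\varphi\rangle=c.$$
As $c(c+1)/2\le n$, we have $c<n/2$ for $n=5$ and for $n\ge7$.

**Groups of Lie type.** Let $S=X'$, where $X=\mathbf X^F$ is of adjoint type in characteristic $p$. Let $r$ be the rank of $\mathbf X$ and let $q$ be the usual parameter, so that $q^2$ is the field size for Suzuki and Ree groups. Since $X/S$ is abelian, at most $|\operatorname{Out}(S)|$ characters of $X$ lie over $\mathcal O$.

For a connected reductive group $\mathbf C$ of rank $r$, with finite group $C$, put
$$\kappa(C)=\frac{|C|}{q^{\dim\mathbf C}}=\frac{|C|_{p'}}{q^r|C|_p}=\prod_{i=1}^r(1-\epsilon_iq^{-d_i}).$$
Here the $\epsilon_i$ are roots of unity and $d_i\ge1$. The order formulas give $\kappa(X)<1$.

By Lusztig's Jordan decomposition [GM, §2.6], each $\varphi\in\operatorname{Irr}(X)$ has degree $\eta(1)|X|_{p'}/|C|_{p'}$. Here $C$ is a semisimple centralizer in the simply connected dual group, and $\eta$ is a unipotent character of $C$. By [LMT, Theorem 1.2], $\eta(1)\le|C|_p$. So $\varphi$ has mass at most $\kappa(X)/(q^r\kappa(C)^2)$, and it suffices to prove
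$$q^r\kappa(C)^2\ge2|\operatorname{Out}(S)|. \tag{3}$$
Substituting the following lower bounds proves (3) in the ranges shown.

| $S$ | lower bound for $\kappa(C)$ | (3) holds for |
|---|---|---|
| not unitary, $q\ge4$ | $(1-1/q)^r$ | all but $L_2(4),L_2(5),L_2(9),L_3(4),\mathrm{PSp}_4(4)$ |
| $F_4,E_6,{}^2E_6,E_7,E_8$ with $q=3$ | $(2/3)^r$ | all |
| $L_n(2)$ | $\frac9{16}(7/8)^{n-3}$ | $n\ge6$ |
| $L_n(3)$ | $\frac23(8/9)^{n-2}$ | $n\ge5$ |
| $U_n(2)$ | $\frac23(15/16)^{\lfloor n/4\rfloor}$ | $n\ge5$ |
| $U_n(q)$, $n,q\ge3$ | $\frac q{q+1}(1-q^{-2})^{\lfloor n/2\rfloor}$ | all but $U_4(3)$ |
| symplectic or orthogonal, $q=2$ | $\frac12(7/8)^{\lfloor r/3\rfloor}$ | $r\ge5$ |
| symplectic or orthogonal, $q=3$ | $\frac49(8/9)^{r-2}$ | $r\ge3$, except $P\Omega_8^+(3)$ |

The first two bounds come from the product formula. The others follow from the standard description of semisimple centralizers in classical groups, since $\kappa$ is multiplicative and invariant under isogeny.

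* In $GL_n(q)$ there is one factor $GL_m(q^j)$ for each irreducible factor, of degree $j$, of the characteristic polynomial. So $\kappa$ is a product of at most $n$ terms $1-q^{-i}$. For $q=2$, the value $i=1$ occurs at most once and $i=2$ at most twice. For $q=3$, the value $i=1$ occurs at most twice. Passing to $SL_n$ divides $\kappa$ by $1-1/q$.
* In $GU_n(q)$ there are unitary factors, which have $\kappa\ge1$, and factors $GL_m(q^{2j})$ with $\sum 2jm\le n$. If $q=2$, then $j\ge2$. Passing to $SU_n$ divides $\kappa$ by $1+1/q$.
* In symplectic and orthogonal groups there are unitary factors, factors $GL_m(q^j)$, and a symplectic or orthogonal factor for each eigenvalue $\pm1$. If $q=2$, then $j\ge3$, and there is at most one factor of the last kind, which has $\kappa\ge1/2$. If $q=3$, then $j\ge2$, and a term $1-1/3$ arises only from $SO_2^+(3)$, hence at most twice.

By Steinberg's count of maximal tori [Ca, Theorem 3.4.1], $q^r\kappa(C)$ is a harmonic mean of orders of maximal tori. The smallest such orders in ${}^3D_4(3)$ and ${}^2F_4(8)$ are $49$ and $25$. Since $49^2/81>6$ and $25^2/64>6$, (3) holds for these two groups as well.

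**The remaining groups.** Up to isomorphism, these are the sporadic groups and
$$A_6,\ L_3(3),\ L_3(4),\ L_4(3),\ L_5(2),\ U_4(2),\ U_4(3),\ \mathrm{PSp}_4(4),\ \Omega_8^\pm(2),\ P\Omega_8^+(3),$$
$$G_2(3),\ Sz(8),\ {}^3D_4(2),\ {}^2F_4(2)',\ F_4(2),\ {}^2E_6(2),\ E_6(2).$$
For these the assertion is read from the character tables in [At], and for $E_6(2)$ from the degrees in [Lü]. For example, the heaviest orbit for $Sz(8)$ has mass $3\cdot65^2/29120<0.44$. ∎

## 3. Clifford theory and the proof of Theorem A

From now on assume $d>e\ge1$. Let $N$ be a minimal normal subgroup of $G$. By Theorem C it is an elementary abelian $p$-group. Write $V=\operatorname{Irr}(N)$ additively. It is an irreducible $\mathbb F_pG$-module.

Let $O\subseteq V$ be the orbit lying under $\chi$, and put
$$S=V\setminus O,\qquad t=|O|,\qquad s=|S|.$$
Fix $\lambda\in O$. Let $T$ be its stabilizer, let $\psi\in\operatorname{Irr}(T)$ be the Clifford correspondent of $\chi$, and put $f=\psi(1)$. Then $|T:N|=f(f+k)$ for an integer $k\ge0$, and
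$$d=tf,\qquad e=sf+(s+t)k. \tag{4}$$

Since $d>e$, we have $t>s$. So $O$ is the unique largest orbit, and $S$ is closed under multiplication by $\mathbb F_p$.

If $k=0$ and $s=1$, then $\chi$ vanishes off $N$ and $G$ is transitive on $N\setminus\{1\}$. In that case $\chi$ is a Gagola character.

Call $u,v\in V$ *adjacent* if $u-v\in S$. In particular, each vector is adjacent to itself. Since $O$ is a single orbit, any two nonadjacent vectors have the same number $\mu$ of common neighbours. Equivalently, each $x\in O$ equals $a+b$ for exactly $\mu$ ordered pairs $(a,b)\in S^2$.

**Lemma 3.1.** *Suppose $s>1$. Then every nonzero orbit $X\subseteq S$ has $|X|\ge t/s$. Moreover, $\mu$ is positive and even, and $\mu t<(s-1)^2$.*

*Proof.* The orbit $X$ generates $V$, so $X+S\not\subseteq S$. Hence $O\subseteq X+S$, which gives $|X|s\ge t$ and $\mu>0$. If $a,b\in S$ and $a+b\in O$, then $a$ and $b$ are nonzero and distinct. The other two assertions follow. ∎

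*Proof of Theorem A.* Suppose $\chi$ is not a Gagola character, $e\ge6$, and $d\ge(e-1)^2/4$. Then $d>e$. We show that $d=(q-1)^2$ and $e=2q-1$ for a prime power $q$. Together with the examples (2), this proves the theorem.

If $k\ge1$, then (4) gives $e-1\ge f+t\ge2\sqrt d$. Equality must hold throughout, so $s=k=1$ and $f=t=|N|-1$, as required.

Now let $k=0$, so that $s>1$. If $\mu f\ge4$, then
$$d<f(s-1)^2/\mu\le f^2(s-1)^2/4\le(e-1)^2/4,$$
a contradiction. Thus $\mu=2$ and $f=1$, and $G/N$ acts regularly on $O$.

We claim that adjacency is an equivalence relation on $S\setminus\{0\}$. Suppose that $a,b,c\in S\setminus\{0\}$, that $c$ is adjacent to $a$ and $b$, and that $a-b\in O$. Then $a,b$ are linearly independent, and their two common neighbours are $0$ and $a+b$. So $a+b=c\in S$, and hence $p$ is odd. But then
$$a-b=a+(-b)=(-b)+a=2a+(-c)$$
contradicts $\mu=2$. This proves the claim.

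If $a\ne b$ lie in one class, then $a-b$ lies in that class too, as it is adjacent to $a$. So the classes, with $0$ adjoined, are subspaces $W_1,\dots,W_j$, and $j\ge2$. Since $\mu=2$, every vector of $V$ is uniquely a sum of at most two nonzero vectors from distinct $W_i$.

If $j=2$, then $V=W_1\oplus W_2$, and $G$ interchanges the summands by irreducibility. With $q=|W_1|$ we get $d=(q-1)^2$ and $e=2q-1$.

Suppose $j\ge3$. Then $G$ is transitive on unordered pairs of the $W_i$, hence on the $W_i$, so they have a common order $w$. The kernel of the sum map $\prod W_i\to V$ is a perfect $2$-error-correcting code with more than one word. By the van Lint–Tietäväinen theorem on perfect codes over alphabets of prime power size [MS, Chapter 6], $(w,j)$ is $(2,5)$ or $(3,11)$.

* In the first case $|V|=16$ and $|G/N|=10$. An involution fixes a subspace of order at least $4$, which must lie in $S$. This is impossible because $w=2$.
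* In the second case $|V|=3^5$ and $|G/N|=220$. Then $G/N$ has a normal subgroup of order $11$, so it embeds in $\Gamma L_1(3^5)$. That group has order $1210$, a contradiction. ∎

## 4. Preparations for Theorem B

We use three known results.

**(H)** *Hering's theorem* [Li, Appendix 1]. Let $X$ be a linear group acting transitively on the nonzero vectors of a space of order $q$. Apart from finitely many $q$, either $X\le\Gamma L_1(q)$, or $q=u^a$ and $X\le\Gamma L_a(u)$ has a normal subgroup $SL_a(u)$ ($a\ge2$), $Sp_a(u)$ ($a\ge4$) or $G_2(u)$ ($a=6$, $u$ even), acting naturally.

**(K)** An automorphism of a finite group $X$ has order at most $|X|$ [Kh].

**(R)** If an $\ell$-group has no elementary abelian subgroup of order $\ell^3$, then each of its subgroups is generated by four elements ([Hu, III.12.3] for odd $\ell$, and [Mc] for $\ell=2$).

The first lemma refines Snyder's use of integrality for products of characters.

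**Lemma 4.1.** *Suppose $k\ge1$ and $f\ge k^3$. Then $T/N$ has an elementary abelian normal subgroup $M/N$ of order $r=1+f/k$, whose nonidentity elements are all conjugate in $T/N$. Moreover, $\lambda$ has a $T$-invariant extension $\nu$ to $M$.*

*Proof.* Put $m=f+k$ and $\theta=(\lambda^T-f\psi)/f$. Then $f\theta$ is a character of degree $fk$, so $|\theta|\le k$. Also $\theta=k\lambda$ on $N$, and $\theta=-\psi$ off $N$. Summing over the cosets of $N$ in $T$ gives
$$\sum|\theta|^2=fm-f^2+k^2=km,$$
$$\sum|\theta|^4=fm\langle\psi^2,\psi^2\rangle-f^4+k^4\equiv k^3m\pmod{fm}.$$
But $0<\sum|\theta|^4\le k^2\sum|\theta|^2=k^3m\le fm$. Hence $\sum|\theta|^4=k^3m$, and $|\theta|$ takes only the values $0$ and $k$.

The support $M$ of $\theta$ is therefore the centre of the character $f\theta$. So $M\trianglelefteq T$ and $|M:N|=m/k=r$, and $\theta_M=k\nu$ for an invariant linear character $\nu$ extending $\lambda$. As $|T:M|=fk$,
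$$\psi_M=k\lambda^M-k\nu=k\nu(\rho_{M/N}-1),$$
where $\rho$ denotes the regular character. By Clifford's theorem, $T$ is transitive on the nontrivial irreducible characters of $M/N$. By Brauer's permutation lemma it is transitive on the nontrivial classes. So all nonidentity elements of $M/N$ are conjugate under $T$, and $M/N$ is elementary abelian. ∎

**Lemma 4.2.** *If an abelian subnormal subgroup of $G/N$ acts nontrivially on $N$, then $\lambda$ extends to $T$.*

*Proof.* The Fitting subgroup of $G/N$ acts nontrivially on $N$, while $O_p(G/N)$ acts trivially. So for some prime $\ell\ne p$ there is an $\ell$-subgroup $Q$ with $QN\trianglelefteq G$ and $[N,Q]\ne1$. Minimality of $N$ gives $C_N(Q)=1$. By the Frattini argument, $N_G(Q)$ is a complement to $N$. Thus $T$ splits over $N$, and the invariant linear character $\lambda$ extends. ∎

**Lemma 4.3.** *There is $c>0$ such that every finite group $X$ with no section $A_{15}$ has a solvable subgroup of order at least $|X|^c$.*

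*Proof.* We may factor out the solvable radical. Let $B=S_1\times\dots\times S_n$ be the socle. Simple groups are $2$-generated, so $|\operatorname{Aut}S_i|\le|S_i|^2$. The group induced on the $n$ factors has no section $A_{15}$, so its order is at most $c_1^n$ for an absolute constant $c_1$ [BCP]. Hence $|X|\le|B|^{c_2}$ for an absolute constant $c_2$.

Each $S_i$ either belongs to a fixed finite list, or is of Lie type and has a Sylow subgroup of order at least $|S_i|^{1/3}$. The product of a largest Sylow subgroup from each factor is the required subgroup. ∎

**Conventions.** Suppose Theorem B is false. Then there is a sequence of pairs $(G,\chi)$ with $e\to\infty$ and $|G|\ge e^{4-o(1)}$, none of which is Gagola or satisfies (2). Along this sequence:

* $x\lesssim y$ means $x\le e^{o(1)}y$;
* $x\approx y$ means $x\lesssim y\lesssim x$;
* a number, or a group, is *small* if it, or its order, is $\lesssim1$.

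We freely pass to subsequences and discard finitely many terms. By Theorem A, $d\approx e^2$, so the notation of Section 3 applies. We may assume that $k=0$ throughout or that $k\ge1$ throughout.

## 5. The case $k=0$

Here $s>1$, and $e^2/d=fs^2/t\ge f\mu$. So $f$ and $\mu$ are small, $s\approx e$, and $t\approx|V|\approx e^2$. By Lemma 3.1,
$$\text{every nonzero orbit in }S\text{ has size}\approx e. \tag{5}$$

We have $\lambda^T=f\psi$ and $|T:N|=f^2$. Let $Q$ be a Sylow $\ell$-subgroup of $T$ with $\ell\ne p$. Then $\psi$ vanishes on $Q\setminus\{1\}$, so $|Q|=(f_\ell)^2$ divides $f$, and $Q=1$. Put $H=G/C_G(N)\le GL(V)$. It follows that
$$|H|\approx e^2,\quad\text{and } H_x \text{ is a small } p\text{-group for every }x\in O. \tag{6}$$

We shall show that $S$ is a union of two subspaces. The clique argument in Step 1 is in the tradition of Bruck and Metsch; compare Sun and Wilmes [SW].

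A *clique* is a set of pairwise adjacent vectors. A vector outside a maximal clique is nonadjacent to some member of it, so it has at most $\mu$ neighbours in the clique. In particular, distinct maximal cliques share at most $\mu$ vectors. Call a subspace a *block* if it is a maximal clique. Blocks lie in $S$.

We also need a packing bound.

**(P)** If $j$ subsets of $S$, each of size $L$, meet pairwise in at most $\mu$ points, and $L^2\ge2\mu s$, then $j\le 2s/L$.

This holds because Cauchy–Schwarz gives $(jL)^2\le s(jL+j^2\mu)$.

**Step 1.** *Fix $\gamma>1/2$. If $|S\cap(S+a)|\gtrsim e^\gamma$ for some nonzero $a\in S$, then there is a block of order $\gtrsim e^\gamma$.*

Let $X$ be the orbit of $a$. Choose pairwise nonadjacent $a_1,\dots,a_j\in X$ with $j$ as large as possible. Applying (P) to the sets $S\cap(S+a_i)$ gives $j\lesssim e^{1-\gamma}$.

Every element of $X$ is adjacent to some $a_i$. At most $j^2\mu$ elements are adjacent to two of them, and $j^2\mu<|X|/2$ by (5). By maximality of $j$, the elements of $X$ adjacent to a given $a_i$ and to no other form a clique. So there is a maximal clique $C$ with $|C|\ge|X|/(2j)\gtrsim e^\gamma$.

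Let $W=\{v:C+v=C\}$. Translates of $C$ are maximal cliques, and $C-C\subseteq S$. Therefore
$$|C|^2=\sum_{v\in S}|C\cap(C+v)|\le|W||C|+\mu s.$$
Thus $|W|>|C|/2$. As $C$ is a union of cosets of $W$, it is a single coset. So $W$ is the required block.

**Step 2.** *Fix $\eta>0$. If $H$ has an orbit $Y$ of nontrivial linear characters of $V$ with $|Y|\lesssim e^{2-\eta}$, then there is a block of order $\gtrsim e^{(1+\eta)/2}$.*

Put $h=|V|/|Y|\gtrsim e^\eta$ and $\phi=|Y|^{-1}\sum_{\xi\in Y}\xi$. Then
$$|\phi|\le1,\qquad \sum_v\phi(v)=0,\qquad \sum_v|\phi(v)|^2=h.$$
The function $\phi$ is constant on $O$, so $|\phi|\le s/t$ there. Hence $O\cup\{0\}$ contributes at most $1+s^2/t\lesssim1$ to the last sum. So some nonzero $b\in S$ has $|\phi(b)|^2\gtrsim h/e$.

Let $X$ be the orbit of $b$. Double counting gives $\sum_{x\in X}\xi(x)=|X|\phi(b)$ for each $\xi\in Y$. By Parseval's identity and (5),
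$$\sum_{v\in V}|X\cap(X+v)|^2=\frac1{|V|}\sum_{\xi\in\operatorname{Irr}(V)}\Big|\sum_{x\in X}\xi(x)\Big|^4\ge \frac{|X|^4|\phi(b)|^4}{h}\gtrsim he^2.$$
The terms with $v\in O\cup\{0\}$ contribute at most $t\mu^2+s^2\lesssim e^2$. So some nonzero $a\in S$ has $|S\cap(S+a)|^2\gtrsim he$. Now apply Step 1.

**Step 3.** *There is a block of order $\gtrsim e^\gamma$ for some fixed $\gamma>1/2$.*

Choose $\ell\in\{2,3\}$ with $\ell\ne p$. Suppose first that $H$ contains an elementary abelian group $E$ of order $\ell^3$. Diagonalize $E$ over $\overline{\mathbb F}_p$. Each linear character of $E$ is trivial on a proportion at least $(\ell^2-1)/(\ell^3-1)\ge4/13$ of the nonidentity elements. So some $1\ne g\in E$ has
$$|C_V(g)|\ge|V|^{4/13}\approx e^{8/13}.$$
By (6), $C_V(g)\subseteq S$. Step 1 applies to any nonzero $a\in C_V(g)$.

Otherwise, (R) shows that $H$ has no section $A_{15}$. Take a nonzero $a\in S$, so that $|H_a|\gtrsim e$. By Lemma 4.3 and Hall's theorem, $H_a$ has a subgroup $E$ of order $\gtrsim e^{c/2}$ which is a $p$-group or a $p'$-group. In both cases $E$ fixes a nontrivial character of $V$; in the second case this follows from $C_V(E)\ne0$ and Maschke's theorem. Step 2 now applies with $\eta=c/2$.

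**Step 4.** *Let $W$ be a block of largest order, with $H$-conjugates $W_1,\dots,W_j$. Then $j\ge2$, $j$ is small, and $V=W_i\oplus W_{i'}$ whenever $i\ne i'$.*

Irreducibility gives $j\ge2$. By Step 3 we may assume $|W|\approx e^\gamma$ for a fixed $\gamma$ with $1/2<\gamma\le1$. By (P), $j\lesssim e^{1-\gamma}$.

Suppose $W_i+W_{i'}\ne V$ for some $i\ne i'$. The annihilator of this sum is nontrivial, has order at most $\mu|V|/|W|^2$, and has at most $j^2$ conjugates. So there is an orbit of nontrivial characters of size $\lesssim e^{4-4\gamma}$. Step 2, with $\eta=4\gamma-2$, gives a block of order $\gtrsim e^{2\gamma-1/2}$. Since $2\gamma-1/2>\gamma$, this contradicts the choice of $W$.

Hence $W_i+W_{i'}=V$. It follows that $\gamma=1$ and that $j$ is small. An element of $W_i\cap W_{i'}$ has at most $j^2\mu$ conjugates, so it is zero by (5).

From now on put $q=|W|=|V|^{1/2}\approx e$. Let $H_i$ be the stabilizer of $W_i$, and let $K=H_1\cap H_2$. The index $|H:K|$ is small.

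**Step 5.** *$H_1$ is transitive on the nonzero vectors of $V/W_1$.*

Take a nonzero $H_1$-orbit on $V/W_1$, of size $\alpha q$. Let $A_1$ be its preimage in $V$, and let $A_i$ be the conjugate of $A_1$ corresponding to $W_i$. By Step 4, the $A_i$ are pairwise independent events in the uniform probability space $V$. So $Z=\sum_i1_{A_i}$ has variance $j\alpha(1-\alpha)$.

On the other hand, $Z$ is $H$-invariant, hence constant on $O$, and $0\le Z\le j$. So its variance is at most $j^2s/|V|$. Therefore $\alpha(1-\alpha)\lesssim1/e$.

Now $V/W_1\cong W_2$ as $K$-modules. By (5), every nonzero $H_1$-orbit on $V/W_1$ thus has size $\gtrsim q$. If there were two such orbits, we would have $\alpha(1-\alpha)\gtrsim1$, a contradiction.

**Step 6.** *$S=W_1\cup W_2$.*

Apply (H) to the group induced by $H_1$ on $V/W_1$. It has order $\lesssim q^2$, whereas the groups in (H) with $a\ge3$ have order $\gtrsim q^{7/3}$. So it lies in $\Gamma L_1(q)$, or lies between $SL_2(u)$ and $\Gamma L_2(u)$ with $q=u^2$. By conjugacy, the same alternative holds for $H_2$ on $V/W_2$.

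In the second case, $u$ divides $|H|$, and $K$ acts $\mathbb F_u$-semilinearly on both $W_1$ and $W_2$. So $K$ has a $p$-subgroup $P$ of order $\gtrsim u$ acting $\mathbb F_u$-linearly on both. Each $C_{W_i}(P)$ then has order at least $u$. By (6), $C_V(P)\subseteq S$. Hence a nonzero vector of $C_{W_1}(P)$ has at least $u>\mu$ neighbours in the block $W_2$. This is impossible.

So $K\le\Gamma L_1(q)\times\Gamma L_1(q)$. The subgroup $K_0=K\cap(\mathbb F_q^\times\times\mathbb F_q^\times)$ has order $\approx e^2$, which exceeds $s$. It acts freely outside $W_1\cup W_2$, so no vector outside $W_1\cup W_2$ lies in $S$.

**Step 7.** *The final contradiction.*

By Step 6, $j=2$. So $K_0\trianglelefteq K\trianglelefteq H$. The abelian group $K_0$ has two generators, so it has an element of order $\gtrsim e$. Lift this element to $x\in G/N$.

The group $C=C_G(N)/N\le T/N$ is small. By (K), some $x^i$ with $1\le i\le|C|$ centralizes $C$. Then $\langle x^i\rangle$ is central in the subnormal subgroup $C\langle x\rangle$, and it acts nontrivially on $N$. By Lemma 4.2, $\lambda$ extends to $T$.

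As $\lambda^T=f\psi$, this gives $f=1$. Hence $d=(q-1)^2$ and $e=2q-1$. This is (2), contrary to the choice of the sequence.

## 6. The case $k\ge1$

By (4), $sf\le e$ and $tk\le e$, while $tf\approx e^2$. So $t\approx f\approx e$, and $s$ and $k$ are small. Lemma 3.1 forces $s=1$. Put $q=|N|=t+1$.

Lemma 4.1 applies, and gives $M$, $\nu$ and a prime power $r\approx e$ with $f=k(r-1)$. If $k=1$, then (4) becomes (2). So $k>1$.

It now suffices to show that **$\lambda$ extends to $T$**. For then Gallagher's theorem gives an irreducible character of $T/N$ of degree $f$, and (1) gives $f(f+k)\le k^4$. This is impossible because $k$ is small.

Put
$$\bar G=G/N,\quad \bar T=T/N,\quad A=M/N,\quad D=C_{\bar T}(A),\quad C=C_G(N)/N\le\bar T.$$
We have $|\bar T:A|=k^2(r-1)$ and $|\bar T:D|\ge r-1$. So $|D:A|\le k^2$. The transitive linear group $\bar T/D$ has order $\approx r$, so (H) gives $\bar T/D\le\Gamma L_1(r)$. Consequently:

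* **(i)** every nonabelian composition factor of $\bar T$ is small;
* **(ii)** $\bar T/A$ has a cyclic subgroup of small index.

Next apply (H) to $\bar G/C$ acting on $V$, with point stabilizer $\bar T/C$. In the cases with $a\ge3$, a point stabilizer has a composition factor $\mathrm{PSL}_{a-1}(u)$, $\mathrm{PSp}_{a-2}(u)$ or $\mathrm{PSL}_2(u)$, respectively. This factor has order $\gtrsim q^{1/2}$, contrary to (i). So either $\bar G/C\le\Gamma L_1(q)$, or $SL_2(u)\le\bar G/C\le\Gamma L_2(u)$ with $q=u^2$.

In both cases $|\bar T:C|\lesssim e$, so $|C|\gtrsim e$. If $A\cap C=1$, then $C$ embeds in the small group $D/A$, which is impossible. Since $A$ is minimal normal in $\bar T$, we get $A\le C$.

**The $SL_2(u)$ case.** Here $\bar T/C$ contains an elementary abelian $p$-group of order $u$. By (ii), $u/p$ is small, so $p\gtrsim e^{1/2}$. Thus $p$ does not divide the index in (ii), and $T/M$ has cyclic Sylow $p$-subgroups.

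The $p$-part of $\nu$ is a $T$-invariant linear character of $p$-power order which extends $\lambda$. By [I1, Theorem 6.26 and Corollary 11.22], it extends to $T$.

**The $\Gamma L_1(q)$ case.** Here $|\bar T:C|$ is small. So $C$ induces on $A$ a subgroup of $\Gamma L_1(r)$ of order $\approx r$. Write $r=\ell^b$ with $\ell$ prime, and let $Y$ be generated by the $b$-th powers in this induced group. Then $Y$ consists of scalars and has order $\approx r$, so it spans the field $\mathbb F_r$.

It follows that $A$ is a minimal normal subgroup of $C$. Any other minimal normal subgroup of $C$ embeds in $D/A$, and so is small. Hence $A$ is characteristic in $C$ and normal in $\bar G$. The image of $\bar G$ in $GL(A)$ normalizes $Y$. It therefore lies in $\Gamma L_1(r)$ and has order $\lesssim e$.

Let $B/C$ be the group of $\mathbb F_q$-scalars in $\bar G/C$. It is cyclic, normal and of small index. Put
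$$E=C_B(A)\trianglelefteq\bar G,\qquad F=E\cap C.$$
Since $|\bar G:A|\approx e^2$, we have $|E:A|\gtrsim e$. Since $F\le D$, the number $n=|F:A|$ is small. Thus $E/F$ is cyclic of order $\gtrsim e$. Let $xF$ generate it.

By (K), some $y=x^i$ with $1\le i\le n$ centralizes $F/A$. As $A\le Z(E)$, for every $g\in F$ we have
$$[g,y^n]=[g,y]^n=[g^n,y]=1.$$
So $y^n\in Z(E)$. Also $y^n\notin C$, because $in\le n^2<|E:F|$. Thus $Z(E)$ is an abelian normal subgroup of $\bar G$ acting nontrivially on $N$. By Lemma 4.2, $\lambda$ extends to $T$.

This completes the proof of Theorem B. ∎

## 7. Proof of Corollary D

Part 1 follows from Theorem B and the examples (2), since a Gagola character with $e>1$ has $e$ a prime power.

For part 2, almost every even $n$ has $\gg n/\log^2n$ representations as a sum of two primes (Chudakov, van der Corput, Estermann; see [Va, §3.2]). For such $n=e+1$, some representation has both primes $\gg e/\log^2e$. Hence $\mathcal P(e)\gg e^4/\log^4e$, which exceeds $e^{4-\delta}$ for large $e$. Prime powers have density zero, so part 1 gives the result.

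For part 3, Erdős [Er] found an infinite arithmetic progression of odd numbers, none of which is a power of $2$ plus a prime. The numbers $2^a+p^b$ with $p$ prime and $b\ge2$ have density zero. An odd sum of two prime powers must involve a power of $2$. So $\mathcal P(e)=0$ on a set of positive lower density, and part 1 applies again. ∎
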